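# A computational curse of dimensionality for nonparametric location-scale models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metric entropy determines the minimax rate of location-scale regression, but the general estimators that attain this rate use exponentially large nets. We ask what can be achieved in polynomial time when the regression class is explicit, convex and easy to optimize over. We study the Hölder functions on $[0,1]^d$ that are inner products of bounded features across each split of the ordered coordinates. Empirical risk minimization over this class reduces to semidefinite programming. In the Lipschitz case, the minimax rate under squared $L_2$ loss is $n^{-2/7}$ in every dimension $d\ge5$. For even $d$, a polynomial-time estimator attains $n^{-4/(d+8)}$. Under the conjectured hardness of noisy XOR, no polynomial-time estimator improves this exponent. Under the same conjecture, the Birgé–Massart exponent $1/p$ is the best polynomial-time guarantee for tractable convex classes with entropy exponent $p>2$. The results cover normal, asymmetric Laplace and Cauchy errors.

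**Keywords:** quantile regression, metric entropy, minimax, computational lower bound, semidefinite programming.

## 1 Introduction

A minimax rate is a practical benchmark only if some computable method can approach it. For location-scale models, which include mean, quantile and expectile regression, Zhao and Yang (2023) showed that the rate is fixed by the metric entropy of the regression class, even under Cauchy errors. Their estimator mixes over an exponentially large net. In their Section 7.3 they suggest that the structure of a concrete class can be used to obtain a practical estimator with the same rate.

We examine whether this is always possible in a favorable setting. The dimension is fixed, the class is convex and known, and the empirical risk can be minimized over it in polynomial time. We first review what is known about entropy, feasible estimators and computational barriers.

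### 1.1 Metric entropy and minimax rates

A bounded regression class with $L_2$ entropy of order $\varepsilon^{-p}$ has minimax rate $n^{-2/(2+p)}$ under regular errors. This principle goes back to Le Cam (1973), Birgé (1983) and Yang and Barron (1999). Sharp versions based on local entropy are available for convex sets (Neykov, 2023) and for heavy-tailed, contaminated regression (Li and Neykov, 2026). The general estimators in this literature are built from nets or packings.

### 1.2 Feasible estimation over convex classes

Under bracketing entropy conditions, empirical risk minimization (ERM) attains the entropy rate for $p<2$. For $p>2$ it guarantees only $n^{-1/p}$ (Birgé and Massart, 1993). This loss does occur in multivariate convex regression (Kur, Gao, Guntuboyina and Sen, 2024).

Several such failures have been repaired, up to logarithmic factors, by other polynomial-time methods. Kur and Putterman (2022) did so for convex regression, and Neykov (2026) for balls of symmetric norms. The latter paper identifies the existence of tractable replacements for least squares as a central question.

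### 1.3 Existing computational lower bounds

Under complexity assumptions, gaps between statistical and computational limits are known for sparse principal components (Berthet and Rigollet, 2013), submatrix detection (Ma and Wu, 2015) and low-rank tensors (Barak and Moitra, 2016; Zhang and Xia, 2018). The closest work to ours is that of Barak and Moitra, who connect tensor completion with random XOR.

In these problems, optimization over the parameter set is itself intractable. Passing to a tractable relaxation enlarges the set and may raise its minimax risk to the computational limit. These results therefore do not decide whether a gap survives for the relaxation.

### 1.4 Contribution and organization of this paper

Theorem 1 concerns a fixed convex class over which ERM is feasible. Its minimax exponent does not depend on $d$, whereas its best polynomial-time exponent tends to zero as $d$ grows. We determine the first exactly for $d\ge5$ and the second exactly for even $d\ge6$. The lower bound covers all polynomial-time estimators, including those designed for this particular class. To our knowledge, no explicit convex regression class with feasible ERM was known to have such a gap.

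Theorem 2 shows that gaps occur at every entropy exponent $p>2$, and that the exponent $1/p$ guaranteed by ERM cannot be improved. The computational lower bounds are conditional on the hardness of noisy XOR. All other statements are unconditional.

Several tools are borrowed. Sequential singular value truncation is due to Oseledets (2011), and nets for the resulting tensor trains appear in Rauhut, Schneider and Stojanac (2017). The Rademacher bound for the factorization norm is due to Srebro and Shraibman (2005). The conversion of binary to continuous observations is in the spirit of Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018). The new steps are a sharp entropy bound for the semidefinite relaxation itself, and a reduction that hides one XOR instance among many simulated ones to obtain the exact exponent.

Section 2 gives the setup and Section 3 the main results. Sections 4 and 5 treat error distributions and dimension reduction models. Section 6 discusses the results and Section 7 concludes. The proofs are in the Appendix.

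## 2 Problem setup

### 2.1 Location-scale models

We observe $n$ independent copies of
$$Y=\mu(X)+\sigma(X)\epsilon .$$
The covariate $X\in[0,1]^d$ has density $h\le\bar h$, and $1/\bar\sigma\le\sigma(x)\le\bar\sigma$, where $\bar h,\bar\sigma\ge1$ are fixed. The error $\epsilon$ is independent of $X$ and has known density $f$.

Depending on the centering of $f$, the function $\mu$ is a conditional mean, quantile or expectile. In every case it is also the conditional quantile at level $\tau=\mathbb P(\epsilon\le0)$. The check loss is $\rho_\tau(y)=y(\tau-1\{y<0\})$.

We write $\|\cdot\|_2$, $\|\cdot\|_{2,h}$ and $\|\cdot\|_n$ for the $L_2$ norms under Lebesgue measure, the design distribution and the empirical design distribution.

### 2.2 The regression class

For $1\le k<d$, consider representations
$$\mu(x)=\big\langle\phi(x_1,\dots,x_k),\ \psi(x_{k+1},\dots,x_d)\big\rangle$$
in which $\phi$ and $\psi$ take values in a Hilbert space. Let $\Gamma_k(\mu)$ be the infimum of $\sup\|\phi\|\cdot\sup\|\psi\|$ over these representations. This is the classical factorization norm, called the max-norm in matrix completion. Then $\Gamma=\max_k\Gamma_k$ is a norm, and $\|\mu\|_\infty\le\Gamma(\mu)$.

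**Definition 1.** For $0<\beta\le1$, let
$$\mathcal U=\big\{\mu:\ \Gamma(\mu)\le1,\ \ |\mu(x)-\mu(x')|\le\|x-x'\|_1^\beta\ \text{ for all }x,x'\big\}.$$

This class is convex, symmetric and uniformly bounded. It does not depend on $n$.

### 2.3 Minimax risk, entropy and feasibility

Let $M(\varepsilon;\mathcal G,\|\cdot\|)$ be the logarithm of the smallest size of an $\varepsilon$-net of $\mathcal G$ contained in $\mathcal G$. The *maximal risk* of $\hat\mu$ over a class is the supremum of $\mathbb E\|\hat\mu-\mu\|_{2,h}^2$ over $\mu$ in the class and all admissible $\sigma$ and $h$. Its infimum over estimators is the minimax risk $R_n$.

**Definition 2.** An estimator is *feasible* if a randomized algorithm computes, in time polynomial in $n$, a circuit that evaluates it. The *feasible exponent* $\gamma^*$ is the supremum of all $\gamma$ for which some feasible estimator has maximal risk $O(n^{-\gamma})$.

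The algorithm may be tailored to the class and to $f$, and its output need not belong to the class.

Real numbers are handled to polynomially many digits. As is customary, we describe algorithms as though arithmetic were exact. We assume that sampling from $f$ and evaluating $\log f$ and $\tau$ to that precision take polynomial time. Fixed exponents such as $\beta$ are taken to be rational.

## 3 Main results

Our first condition concerns the error distribution.

**Condition 1.** The density $f$ is positive and continuous, and $\mathbb E\,S(\epsilon)^q<\infty$ for every $q\ge1$, where
$$S(y)=\sup_{0<|t|\le1}\frac{|\log f(y+t)-\log f(y)|}{|t|}.$$

This condition does not require $\epsilon$ to have a mean.

The second condition is computational. For $v_1,\dots,v_d\in\{\pm1\}^m$, the array $\chi(i)=\prod_kv_k(i_k)$ on $[m]^d$ is called a *sign product*. A random sign product has independent uniform $v_1,\dots,v_d$.

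In the *XOR problem* we observe $N$ pairs $(I,Z)$, with $I$ uniform on $[m]^d$ and $Z\in\{\pm1\}$.

- Under the null, the pairs are independent and $\mathbb E(Z\mid I)=0$.
- Under the alternative, one random sign product $\chi$ is drawn. Given $\chi$, the pairs are independent and $\mathbb E(Z\mid I,\chi)=\delta\chi(I)$.

The problem is *hard* if no randomized test running in time polynomial in $m$ has both error probabilities tending to zero as $m\to\infty$.

**Condition 2.** For all fixed $\kappa,\nu>0$ with $\kappa-2\nu<d/2$, the XOR problem with $N=2\lceil m^\kappa\rceil$ and $\delta=m^{-\nu}$ is hard.

**Remark 1.** For constant $\delta<1$, hardness below $m^{d/2}$ observations is the long-standing noisy XOR conjecture (Feige, 2002; Alekhnovich, 2003). Bresler and Harbuzova (2026, Section 2.1) state the conjecture for small $\delta$ and $d/2\le\kappa\le d$, using random $d$-subsets of one set of variables. They show that the endpoint $\kappa=d$ is equivalent to tensor PCA.

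Their conjecture implies Condition 2. Split the variables into $d$ equal groups, keep the constant fraction of subsets that meet every group, and multiply the labels by a random sign product. For $\kappa<d$, start from a hard instance with more observations and a larger correlation, then discard observations and flip labels at random. For $\kappa\ge d$, start from tensor PCA. Split each Gaussian entry into $L$ independent unit-variance copies with the mean divided by $\sqrt L$, and take signs.

ERM over $\mathcal U$ presents no computational difficulty.

**Proposition 1.** For every $m$, some subclass of $\mathcal U$ has a semidefinite representation of size polynomial in $m$ and is $(d/m)^\beta$-dense in $\mathcal U$ in the supremum norm. The empirical check loss can be minimized over $\mathcal U$, to accuracy $\xi$, in time polynomial in $n$ and $1/\xi$.

**Theorem 1.** Let $d\ge5$ and $0<\beta\le1$, and assume Condition 1.

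(a) We have
$$M(\varepsilon;\mathcal U,\|\cdot\|_2)\asymp\varepsilon^{-4-1/\beta},\qquad R_n\asymp n^{-2\beta/(6\beta+1)}.$$

(b) Put $\bar d=2\lceil d/2\rceil$. There is a feasible estimator with maximal risk $O(n^{-4\beta/(8\beta+\bar d)})$. It does not use $\beta$, and it depends on $f$ only through $\tau$.

(c) Under Condition 2, $\gamma^*\le4\beta/(8\beta+d)$. Consequently, for even $d$,
$$\gamma^*=\frac{4\beta}{8\beta+d}.$$

(d) Suppose instead that the XOR problem with $N=2\lceil m^\kappa\rceil$ is hard for some fixed $\kappa>0$ and some constant $\delta\in(0,1)$. Then $\gamma^*\le2\beta/\kappa$.

**Remark 2.** By (d), the classical conjecture with constant $\delta$ already gives $\gamma^*\le4\beta/d$. Small values of $\delta$ are needed only to obtain the exact exponent.

The class $\mathcal U$ has entropy exponent at least 5. The next result reaches every exponent above 2, using classes that vary with $n$.

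Let $\mathcal V_n$ be pointwise separable convex classes of functions bounded by 1. We call the sequence *$p$-tractable* if the following two properties hold.

1. A feasible estimator minimizes the empirical check loss over $\mathcal V_n$ to accuracy $1/n$.
2. There is a constant $A$ such that the entropy of $\mathcal V_n$ is at most $A\varepsilon^{-p}$ for all $\varepsilon>0$. This bound holds in $\|\cdot\|_2$, and it holds in $\|\cdot\|_n$ with probability at least $1-1/n$ under each admissible $h$.

**Theorem 2.** Let $p>2$, and assume Condition 1.

(a) Every $p$-tractable sequence has $R_n=O(n^{-2/(2+p)})$, and its ERM has maximal risk $O(n^{-1/p})$.

(b) For every sufficiently large even $d$, there is an explicit $p$-tractable sequence with polynomial-size semidefinite representations for which Condition 2 implies $\gamma^*=1/p$.

Part (a) is classical and is included for comparison. Part (b) shows that no feasible method has a better general exponent than ERM.

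## 4 Error distribution examples

If $\log f$ is Lipschitz, then $S$ is bounded. This covers the asymmetric Laplace, Cauchy and Student distributions. It also covers the asymmetric connected double truncated gamma distribution, for which $\log f(y)=\text{const}+\alpha\log(\alpha+\rho_\tau(y))-\rho_\tau(y)$.

For the normal, asymmetric normal and continuous connected normal-Laplace distributions, $S(y)\le C(1+|y|)$ and all moments exist. We obtain the following.

**Corollary 1.** Condition 1 holds for all five error families studied by Zhao and Yang (2023).

Thus the statistical and computational exponents are both the same under Cauchy errors as under normal errors.

## 5 Rates for dimension reduction models

Take $\beta=1$. The class $\mathcal U$ contains all products $\prod_kg_k(x_k)$ of 1-Lipschitz functions bounded by 1. By convexity it contains their mixtures, including normalized additive models.

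The cosine addition formula gives $\Gamma(\cos(\omega^{\mathsf T}x+c))\le1$. A compactly supported Lipschitz function has an integrable Fourier transform. Hence a multiple of $\mathcal U$ also contains the multiple index models with a given number of uniformly bounded, uniformly Lipschitz links. So $\mathcal U$ is a single convex class that combines the usual devices for avoiding the curse of dimensionality.

**Corollary 2.** Let $\beta=1$, and assume Condition 1. The minimax rate is $n^{-2/7}$ for every $d\ge5$. A feasible estimator attains it for $d=5$ and $d=6$. Under Condition 2, no feasible estimator attains it for $d\ge7$.

This follows by substitution in Theorem 1. The table compares the exponents.

| $d$ | 6 | 8 | 12 | 32 |
|---|---|---|---|---|
| Minimax, over $\mathcal U$ | 2/7 | 2/7 | 2/7 | 2/7 |
| Feasible, over $\mathcal U$ (Condition 2) | 2/7 | 1/4 | 1/5 | 1/10 |
| Minimax, over a full Lipschitz ball | 1/4 | 1/5 | 1/7 | 1/17 |

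## 6 Discussions

### 6.1 Why convexity does not close the gap

On a grid with $m$ cells per axis, the unit ball of $\Gamma$ is a semidefinite relaxation of the set of sign products. One might expect its entropy to grow like $m^{d/2}$, the side length of the matrix formed by the middle split.

Because all splits are constrained together, every element is within $\varepsilon$ in $L_2$ of an array with only $O(m\varepsilon^{-4})$ parameters (Lemma 2). The relaxation therefore stays statistically small. It still contains the sign products, so estimation over it stays hard.

### 6.2 The role of the hardness assumption

Some assumption is needed unless one proves $\mathrm P\ne\mathrm{NP}$. If $\mathrm P=\mathrm{NP}$, one can minimize the check loss in polynomial time over the tensor trains in the proof of Lemma 2, with entries rounded to $O(\log n)$ digits and values clipped to $[-1,1]$. By Lemma 3, this estimator attains the minimax rate up to a logarithmic factor.

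The standard low-degree calculation supports Condition 2. Project the XOR likelihood ratio onto sums of functions of at most $D$ observations. With $\chi,\chi'$ independent and the inner product normalized by $m^{-d}$, the squared norm of this projection under the null is
$$\sum_{j\le D}\binom Nj\delta^{2j}\,\mathbb E\langle\chi,\chi'\rangle^j\le\sum_{j\le D}\big\{N\delta^2(D/m)^{d/2}\big\}^j .$$
In the range of Condition 2, this tends to 1 for $D=m^c$ with $c>0$ small.

## 7 Conclusion

Under the noisy XOR conjecture, $L_2$ entropy does not determine the rate attainable in polynomial time, even for a fixed convex class with feasible ERM. The minimax exponent can be free of the dimension while the feasible exponent tends to zero.

Two questions remain. For odd $d$, our bounds on $\gamma^*$ differ by the replacement of $d$ with $d+1$. We also do not know whether a semidefinite representable class can have a gap when its entropy has the same order in $L_2$ and in the supremum norm.

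## A Appendix

Constants $c,C>0$ may depend on the fixed parameters of the problem, but not on $m$, $n$ or $\varepsilon$.

Partition $[0,1]^d$ into $m^d$ congruent cubes, and identify arrays on $[m]^d$ with step functions. Norms and inner products of arrays are those of the step functions. The *unfolding* $\theta^{(k)}$ of an array $\theta$ is the matrix whose rows are indexed by the first $k$ indices. Put
$$K_m=\{\theta:\Gamma(\theta)\le1\},\qquad s=m^{\lceil d/2\rceil}.$$
By Gram factorization and compactness, $\theta\in K_m$ if and only if there are symmetric matrices $A_k,B_k$, with diagonal entries at most 1, such that
$$\begin{pmatrix}A_k&\theta^{(k)}\\ (\theta^{(k)})^{\mathsf T}&B_k\end{pmatrix}\ \text{ is positive semidefinite for }1\le k<d.\tag{A.1}$$

By Grothendieck's inequality, a matrix of factorization norm at most 1 lies in twice the convex hull of the rank-one sign matrices (see Srebro and Shraibman, 2005). Applying this at $k=\lfloor d/2\rfloor$ gives a set $\mathcal S_m$ of sign-valued arrays with
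$$K_m\subset2\operatorname{conv}(\mathcal S_m),\qquad|\mathcal S_m|\le4^s.\tag{A.2}$$

### A.1 A lemma on discretization and the proof of Proposition 1

Let $w(x)=\prod_k2\operatorname{dist}(mx_k,\mathbb Z)$. This function takes values in $[0,1]$ and vanishes on the boundaries of the cubes. Put $c_0=3^{-d}$.

**Lemma 1.** (i) Every $\mu\in\mathcal U$ is within $(d/m)^\beta$ of $K_m$ in the supremum norm.

(ii) If $\theta\in K_m$ and $\|\theta\|_\infty\le m^{-\beta}/2$, then $w\theta\in\mathcal U$.

(iii) For all arrays $\theta$ and $\theta'$, $\langle w\theta,w\theta'\rangle=c_0\langle\theta,\theta'\rangle$.

*Proof.* For (i), evaluate $\mu$ at the centers of the cubes.

For (ii), $w$ is a product of univariate factors bounded by 1, so $\Gamma(w\theta)\le\Gamma(\theta)$. The function $w\theta$ is continuous, and its partial derivatives are bounded by $2m\|\theta\|_\infty$. Hence
$$|(w\theta)(x)-(w\theta)(x')|\le m^{-\beta}\min(1,m\|x-x'\|_1)\le\|x-x'\|_1^\beta.$$

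For (iii), the average of $w^2$ over each cube is $3^{-d}$. ∎

*Proof of Proposition 1.* Consider arrays $\theta$ on $\{0,1/m,\dots,1\}^d$ that satisfy (A.1) and the Hölder inequalities between grid points. The latter are linear constraints.

Let $V_1,\dots,V_d$ be independent and uniform on $[0,1)$. Put $Q(x)=(\lfloor mx_k+V_k\rfloor/m)_{k\le d}$ and $g_\theta(x)=\mathbb E\,\theta(Q(x))$. This is the multilinear interpolant of $\theta$.

Averaging the two feature maps separately gives $\Gamma(g_\theta)\le1$. Each coordinate of $Q$ is monotone and unbiased, so $\mathbb E\|Q(x)-Q(x')\|_1=\|x-x'\|_1$. Jensen's inequality now gives $g_\theta\in\mathcal U$. If $\theta$ is the restriction of $\mu\in\mathcal U$ to the grid, then $\|g_\theta-\mu\|_\infty\le(d/m)^\beta$.

All variables of the semidefinite program lie in $[-1,1]$. Its feasible set contains a ball of radius $c/m$ around the point $\theta=0$, $A_k=I/2$, $B_k=I/2$. The empirical check loss is convex and Lipschitz in $\theta$, and clipping the responses to $[-1,1]$ changes it only by a constant. The ellipsoid method therefore minimizes it in polynomial time (Grötschel, Lovász and Schrijver, 1988). Choose $m$ with $(d/m)^\beta\le\xi/2$. ∎

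The same algorithm applies to $K_m$ and to $\{aw\theta:\theta\in K_m\}$ for $0<a\le1$.

### A.2 A lemma on metric entropy

**Lemma 2.** For $0<u\le1$, $M(u;K_m,\|\cdot\|_2)\le Cmu^{-4}$.

*Proof.* The array $z=m^{-d/2}\theta$ has Euclidean norm $|z|=\|\theta\|_2$. The nuclear norm satisfies $\|\Phi\Psi^{\mathsf T}\|_*\le\|\Phi\|_F\|\Psi\|_F$, so $\|z^{(k)}\|_*\le\Gamma(\theta)$. We first show that
$$E_u=\{z:\ |z|\le2u,\ \ \|z^{(k)}\|_*\le2\text{ for all }k\}$$
can be covered by $\exp(Cmu^{-4})$ Euclidean balls of radius $u/2$.

Put $r=\lceil64d^2/u^2\rceil$. If a matrix has nuclear norm at most 2, the squares of its singular values beyond the $r$th sum to at most $4/r\le(u/(4d))^2$.

Given $z\in E_u$, set $z_0=z$ and $r_0=1$. For $k=1,\dots,d-1$, reshape $z_{k-1}$ as a matrix $Z_k$ with $r_{k-1}m$ rows and $m^{d-k}$ columns. Let $r_k=\min(r,r_{k-1}m)$, let $U_k$ consist of $r_k$ leading orthonormal left singular vectors of $Z_k$, and set $z_k=U_k^{\mathsf T}Z_k$.

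Define isometries by $W_0=1$ and $W_k=(W_{k-1}\otimes I_m)U_k$. By induction, $Z_k=(W_{k-1}\otimes I_m)^{\mathsf T}z^{(k)}$, so $\|Z_k\|_*\le2$. Hence $|z_{k-1}-(U_k\otimes I)z_k|\le u/(4d)$. Summing these errors shows that $z$ is within $u/4$ of the tensor train
$$(U_1\otimes I)(U_2\otimes I)\cdots(U_{d-1}\otimes I)\,z_{d-1},\qquad|z_{d-1}|\le2u.$$

Replace each $U_k$ by a point of a $1/(8d)$-net of the operator-norm unit ball. Replace $z_{d-1}$ by a point of a $u/(4d)$-net of the ball of radius $2u$. Each of these $d$ replacements moves the product by at most $u/(4d)$. By the volume bound, each net has at most $(1+16d)^{mr^2}$ points. This proves the claim about $E_u$.

For $\theta_0\in K_m$, the part of $K_m$ within distance $2u$ of $\theta_0$ is mapped isometrically into $E_u$ by $\theta\mapsto m^{-d/2}(\theta-\theta_0)$. Moving the centers of the covering balls into $K_m$ at most doubles their radius. Therefore
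$$M(u;K_m,\|\cdot\|_2)\le M(2u;K_m,\|\cdot\|_2)+Cmu^{-4}.$$
The entropy vanishes at radii of at least 1, so summing the geometric series proves the lemma. ∎

### A.3 A lemma on the check loss

Let $\mathcal R_n(\mathcal G)=\mathbb E\sup_{g\in\mathcal G}n^{-1}\sum_i\xi_ig(X_i)$, where the $\xi_i$ are independent uniform signs. The following bounds are standard.

**Lemma 3.** Suppose that $\mu$ and the members of $\mathcal G$ are bounded by 1. If $\hat g$ minimizes $n^{-1}\sum_i\rho_\tau(Y_i-g(X_i))$ over $\mathcal G$ to accuracy $1/n$, then
$$\mathbb E\|\hat g-\mu\|_{2,h}^2\le C\Big\{\inf_{g\in\mathcal G}\|g-\mu\|_{2,h}^2+\mathcal R_n(\mathcal G)+\frac1n\Big\}.$$
For finite $\mathcal G$, the term $\mathcal R_n(\mathcal G)$ may be replaced by $n^{-1}\log|\mathcal G|$.

*Proof.* Write $P$ and $P_n$ for population and sample averages. Let $\ell_g=\rho_\tau(Y-g(X))-\rho_\tau(Y-\mu(X))$. Then $|\ell_g|\le|g(X)-\mu(X)|\le2$, and
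$$\mathbb E(\ell_g\mid X=x)=\int_0^{g(x)-\mu(x)}\big\{\mathbb P(\sigma(x)\epsilon\le v)-\tau\big\}\,dv.$$
On $[-2\bar\sigma,2\bar\sigma]$, the density $f$ is bounded above and away from zero. Hence $P\ell_g\asymp\|g-\mu\|_{2,h}^2$ and $P\ell_g^2\le CP\ell_g$.

For any fixed $g_0\in\mathcal G$,
$$P\ell_{\hat g}\le P\ell_{g_0}+\sup_g(P-P_n)(\ell_g-\ell_{g_0})+1/n.$$
By symmetrization and contraction, the expected supremum is at most $2\mathcal R_n(\mathcal G)$. This proves the first bound.

For finite $\mathcal G$, Bernstein's inequality shows that, with probability at least $1-2e^{-x}$,
$$|P_n\ell_g-P\ell_g|\le\tfrac12P\ell_g+C(\log|\mathcal G|+x)/n\quad\text{for all }g\in\mathcal G.$$
On this event, $P\ell_{\hat g}\le3P\ell_{g_0}+C(\log|\mathcal G|+x+1)/n$. Integrating the tail proves the second bound. ∎

### A.4 Two lemmas reducing XOR to regression

**Lemma 4.** Let $0<t\le1/2$, $0\le u\le t$ and $0<\delta\le1$. Suppose $Z$ is a random sign with mean $\delta\varsigma$, where $\varsigma\in\{\pm1\}$ is unknown. From $Z$, $u$ and $\delta$ one can generate a variable whose law is within $\mathbb P\{S(\epsilon)>\delta/(2t)\}$, in total variation, of the law of $\varsigma u+\epsilon$.

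*Proof.* Put
$$f_\pm(y)=f(y\mp u),\qquad\bar f=\frac{f_++f_-}2,\qquad\lambda=\frac{f_+-f_-}{f_++f_-}.$$
The target density is $\bar f(1+\varsigma\lambda)$, and $\int\bar f\lambda=0$. Let $\lambda_0$ be $\lambda$ clipped to $[-\delta/2,\delta/2]$.

Draw $V$ and $V'$ independently from $\bar f$. Return $V$ with probability
$$\frac12+\frac Z{2\delta}\{\lambda_0(V)-\lambda_0(V')\}\in[0,1],$$
and return $V'$ otherwise. After averaging over $Z$, the output has density $\bar f\,\{1+\varsigma(\lambda_0-\int\bar f\lambda_0)\}$. Its total variation distance from the target is at most
$$\int\bar f\,|\lambda-\lambda_0|\le\mathbb P\{|\lambda(V)|>\delta/2\}.$$
Finally, $|\lambda|\le\frac12|\log(f_+/f_-)|$. Writing $V=\epsilon\pm u$ gives $|\lambda(V)|\le uS(\epsilon)$. ∎

**Lemma 5.** Fix $\kappa,\eta>0$, and put $n=\lceil m^\kappa\rceil$. Let the integers $r\ge1$ and the numbers $t,\delta\in[m^{-C},1]$ be computable from $m$ in polynomial time. Suppose that, for large $m$,
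$$t\le\delta m^{-\eta},\qquad r\le m^{-\eta}\min(m^{d/2},n\delta^2).\tag{A.3}$$
Let $\mathcal G_m$ consist of the functions $tw\sum_{j\le r}\chi_j$, where the $\chi_j$ are sign products with $\|\sum_j\chi_j\|_\infty\le\sqrt r\log m$.

Suppose that a feasible estimator based on $n$ observations has risk $o(rt^2)$ uniformly over $\mathcal G_m$ when $h=\sigma=1$. Then the XOR problem with $2n$ observations and correlation $\delta$ is not hard.

*Proof.* Put $b=t\sqrt r\log m$. Given the XOR observations $(I_i,Z_i)_{i\le2n}$, the test proceeds as follows.

1. Draw $X_i$ uniformly from the cube indexed by $I_i$. Draw independent random sign products $\chi_2,\dots,\chi_r$.
2. For $i\le n$, apply Lemma 4 to $Z_i$ with $u=tw(X_i)$. Add $tw(X_i)\sum_{j\ge2}\chi_j(X_i)$ to the output, and call the result $Y_i$.
3. Run the estimator on $(X_i,Y_i)_{i\le n}$. Clip its values to $[-b,b]$ to obtain $\tilde\mu$.
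4. Reject the null if
$$T=\frac1n\sum_{i>n}Z_iw(X_i)\tilde\mu(X_i)>\frac{c_0\delta t}4.$$

This takes polynomial time. Conditionally on $\tilde\mu$ and all the sign products, (A.3) gives, under either hypothesis,
$$\operatorname{Var}(T)\le b^2/n=o(\delta^2t^2).\tag{A.4}$$
Under the null the conditional mean of $T$ is zero, so the rejection probability tends to zero.

Under the alternative, let $\chi_1$ be the planted sign product. Put $g_j=w\chi_j$ and $\mu=t\sum_jg_j$. Given the sign products, the simulated sample is within
$$n\,\mathbb P\{S(\epsilon)>m^\eta/2\}=o(1)$$
in total variation of a regression sample with regression function $\mu$ and $h=\sigma=1$. Here we used Lemma 4 and Condition 1. The last $n$ pairs are conditionally independent of this sample. We may therefore analyze the test with the exact regression sample in its place.

Write $v_{jk}$ for the factors of $\chi_j$. Let $\Omega$ be the event that $\|\sum_j\chi_j\|_\infty\le\sqrt r\log m$ and that $|v_{jk}^{\mathsf T}v_{lk}|\le\sqrt m\log m$ for all $k$ and all $j\ne l$. Hoeffding's inequality and a union bound over polynomially many events give $\mathbb P(\Omega)\to1$.

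On $\Omega$ we have $\mu\in\mathcal G_m$ and $\|\mu\|_\infty\le b$. By Lemma 1(iii) and (A.3), for large $m$ we also have
$$\sum_{l\ne j}|\langle g_j,g_l\rangle|\le c_0rm^{-d/2}(\log m)^d\le c_0/4,\qquad\|g_j\|_2^2=c_0.$$
Thus $\langle\mu,g_1\rangle\ge3c_0t/4$, and the Gram matrix of the $g_j$ has operator norm at most 1.

The exact regression sample depends on the sign products only through $\mu$. Both $\mu$ and $\Omega$ are invariant under permutations of $\chi_1,\dots,\chi_r$. With $e=\tilde\mu-\mu$, exchangeability therefore gives
$$\mathbb E\big[\langle e,g_1\rangle^21_\Omega\big]=\frac1r\,\mathbb E\Big[\sum_j\langle e,g_j\rangle^21_\Omega\Big]\le\frac1r\,\mathbb E\big[\|e\|_2^21_\Omega\big]=o(t^2).$$
The last step holds because clipping does not increase the loss on $\Omega$.

It follows that $\langle\tilde\mu,g_1\rangle\ge c_0t/2$ with probability tending to one. The conditional mean of $T$ is $\delta\langle\tilde\mu,g_1\rangle$. By (A.4) and Chebyshev's inequality, the test rejects with probability tending to one. ∎

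### A.5 Proof of Theorem 1

**(a)** Take $m\asymp\varepsilon^{-1/\beta}$ in Lemmas 1(i) and 2. This gives $M(\varepsilon;\mathcal U,\|\cdot\|_2)\le C\varepsilon^{-4-1/\beta}$. Applying Lemma 3 to an $\varepsilon$-net yields
$$R_n\le C\big(\varepsilon^2+\varepsilon^{-4-1/\beta}/n\big).$$
The choice $\varepsilon=n^{-\beta/(6\beta+1)}$ proves the upper bound.

For the lower bounds, let $m$ be a power of two, and let $L$ be the largest power of two not exceeding $m^\beta$. Consider all arrays $\theta$ with values $\pm m^{-\beta}/2$ that depend only on
$$(i_1\bmod L,\ \ i_2\bmod L,\ \ i_3,\ \ i_4\bmod L,\ \ i_5\bmod L).$$
For $k\le2$, the unfolding $\theta^{(k)}$ has at most $L^2$ distinct rows. For $k\ge3$, it has at most $L^2$ distinct columns. Using the indicator vector of the row or column type as one feature map gives $\Gamma(\theta)\le Lm^{-\beta}/2\le1$. By Lemma 1(ii), $w\theta\in\mathcal U$.

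These arrays have $mL^4\asymp m^{1+4\beta}$ free signs, attached to sets of equal measure. The Varshamov–Gilbert bound and Lemma 1(iii) give $\exp(cm^{1+4\beta})$ members of $\mathcal U$ that are $cm^{-\beta}$-separated in $\|\cdot\|_2$. This proves the entropy lower bound.

For $|t|\le1$, put $f_t=f(\cdot-t)$. The Kullback–Leibler divergence satisfies
$$D(f\|f_t)\le\int(f-f_t)\log\frac f{f_t}\le\int(f+f_t)\log^2\frac f{f_t}\le2t^2\,\mathbb ES(\epsilon)^2.$$
With $h=\sigma=1$, the sample laws of the separated functions thus have pairwise divergences at most $Cnm^{-2\beta}$. Take $m^{1+6\beta}$ of order $n$, with a sufficiently large constant. Fano's inequality gives $R_n\ge cm^{-2\beta}\asymp n^{-2\beta/(6\beta+1)}$.

**(b)** By (A.2) and the maximal inequality for finite classes, $\mathcal R_n(K_m)\le4\sqrt{s/n}$. By Lemmas 1(i) and 3, ERM over $K_m$ has maximal risk at most
$$C\big(m^{-2\beta}+m^{\bar d/4}n^{-1/2}\big).$$
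For $m\asymp n^{2/(8\beta+\bar d)}$, this is $O(n^{-4\beta/(8\beta+\bar d)})$.

To avoid using $\beta$, compute this estimator on half of the sample for each power of two $m$ with $m^{\bar d/2}\le n$. Select among these estimators by the check loss on the other half. By the finite case of Lemma 3, selection costs a constant factor and an additive term $O(n^{-1}\log\log n)$. The procedure is feasible by Section A.1.

**(c)** Suppose a feasible estimator has maximal risk $O(n^{-\gamma})$ with $\gamma>4\beta/(8\beta+d)$. For small rational $\eta>0$, take
$$\kappa=\frac d2+4\beta-\eta,\qquad\delta=m^{-2\beta-\eta},\qquad t=m^{-2\beta-2\eta},\qquad r=\lfloor m^{2\beta}\rfloor.$$
Then $n\delta^2\asymp m^{d/2-3\eta}$, so Condition 2 says that the XOR problem is hard. Since $2\beta<d/2$, (A.3) holds for small $\eta$.

Each array $\theta=t\sum_j\chi_j$ in the definition of $\mathcal G_m$ satisfies, for large $m$,
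$$\Gamma(\theta)\le tr\le1,\qquad\|\theta\|_\infty\le m^{-\beta-2\eta}\log m\le m^{-\beta}/2.$$
Hence $\mathcal G_m\subset\mathcal U$ by Lemma 1(ii).

For small $\eta$ we have $\kappa\gamma>2\beta+4\eta$. The risk is then $O(m^{-\kappa\gamma})=o(rt^2)$, and Lemma 5 contradicts Condition 2. Equality for even $d$ follows from (b).

**(d)** Suppose a feasible estimator has maximal risk $O(n^{-\gamma})$ with $\gamma>2\beta/\kappa$. Take $r=1$ and $t=m^{-\beta-\eta}$, where $0<\eta<\min(\kappa,d/2)$ and $\kappa\gamma>2\beta+2\eta$. For large $m$, (A.3) holds and $\mathcal G_m\subset\mathcal U$. The risk is $o(t^2)$, so Lemma 5 contradicts the assumed hardness. ∎

### A.6 Proof of Theorem 2

We need to compare the empirical and population norms. Bounds of this type are known (Srebro, Sridharan and Tewari, 2010), and we give a direct proof.

**Lemma 6.** Suppose $n\ge3$ and $m^d\le n^2$. With probability at least $1-1/n$,
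$$\|\theta\|_n\le C\big(\|\theta\|_2+\sqrt{s/n}\,\log n\big)\quad\text{for all }\theta\in K_m.$$

*Proof.* By (A.2), each $\theta\in K_m$ is the mean of a random element of $2\mathcal S_m$. Average $\lceil8u^{-2}\log(4n^2)\rceil$ independent copies of that element. By Hoeffding's inequality, the average is uniformly within $u$ of $\theta$ with positive probability. Hence, for $u\le1$, the set $K_m$ has a supremum-norm $u$-cover $\mathcal N_u$ with $\log|\mathcal N_u|\le Csu^{-2}\log n$.

Let $u_j=2^{-j}$ for $0\le j\le\lceil\log_2n\rceil$. Apply Bernstein's inequality to the events $\{|g|>2u_j\}$ with $g\in\mathcal N_{u_j}$. With probability at least $1-1/n$, for all $j$ and all $\theta\in K_m$,
$$P_n(|\theta|>3u_j)\le2P(|\theta|>u_j)+\frac{Cs\log n}{nu_j^2}.$$
For $|y|\le1$ we have
$$y^2\le36\sum_ju_j^21\{|y|>3u_j\}+9n^{-2},\qquad\sum_ju_j^21\{|y|>u_j\}\le\tfrac43y^2.$$
Multiplying the probability bounds by $u_j^2$ and summing gives $\|\theta\|_n^2\le C\|\theta\|_{2,h}^2+Cs(\log n)^2/n$. Since $h\le\bar h$, the lemma follows. ∎

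**(a)** Lemma 3, applied to a $\|\cdot\|_2$-net of radius $n^{-1/(2+p)}$, gives the bound on $R_n$. Dudley's entropy bound gives
$$\mathcal R_n(\mathcal V_n)\le C\Big(u+n^{-1/2}\int_u^1\varepsilon^{-p/2}\,d\varepsilon\Big)+\frac1n.$$
Taking $u=n^{-1/p}$ and applying Lemma 3 proves the bound for ERM.

**(b)** For even $d$ and $n\ge3$, define
$$\kappa=\frac{dp}{2(p-1)},\qquad m=\lfloor n^{1/\kappa}\rfloor,\qquad a=\frac{n^{-1/(2p)}}{\log n},\qquad\mathcal V_n=\{aw\theta:\theta\in K_m\}.$$
Then $m\le n^{2/d}$ and $s=m^{d/2}\le n^{1-1/p}$. ERM over $\mathcal V_n$ is feasible by Section A.1.

*Population entropy.* We claim that, for large $d$,
$$M(u;K_m,\|\cdot\|_2)\le C\sqrt n\,u^{-p},\qquad0<u\le1.\tag{A.5}$$
For $p\ge4$, this follows from Lemma 2. For $2<p<4$, observe that
$$2\Big(1-\frac1p\Big)\Big(1-\frac p4\Big)=\frac12-\frac{(p-2)^2}{2p}<\frac12.$$
We may therefore choose $q\in(2,p)$, and then $d$, so that $2/d+2(1-1/p)(1-q/4)\le1/2$. The entropy is at most $Cmu^{-4}$ by Lemma 2, and at most $m^d\log(3/u)$ by the volume bound. The geometric mean of these bounds, with weights $q/4$ and $1-q/4$, is at most
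$$Cm^{1+d(1-q/4)}u^{-p}\le C\sqrt n\,u^{-p}.$$
This proves (A.5). Since $|w|\le1$ and $a^p\le n^{-1/2}$, it follows that $M(\varepsilon;\mathcal V_n,\|\cdot\|_2)\le C\varepsilon^{-p}$.

*Empirical entropy.* Apply Lemma 6 to $(\theta-\theta')/2\in K_m$. On the event of that lemma,
$$\|aw(\theta-\theta')\|_n\le C\big(a\|\theta-\theta'\|_2+n^{-1/p}\big).$$
Together with (A.5), this gives the required bound for $\varepsilon\ge C_1n^{-1/p}$, where $C_1$ is a constant. For smaller $\varepsilon$, cover each ball of radius $C_1n^{-1/p}$ in the $n$-dimensional space of sample values. This adds at most $n\log(Cn^{-1/p}/\varepsilon)\le C\varepsilon^{-p}$ to the entropy. The sequence is therefore $p$-tractable, and $\gamma^*\ge1/p$ by (a).

*Hardness.* Suppose a feasible estimator has maximal risk $O(n^{-\gamma})$ with $\gamma>1/p$. Given $m$, put $n=\lceil m^\kappa\rceil$, so that $\lfloor n^{1/\kappa}\rfloor=m$. For small rational $\eta>0$, take
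$$r=1,\qquad\delta=m^{-\kappa/(2p)-\eta},\qquad t=\delta m^{-\eta}.$$
Then $n\delta^2\asymp m^{d/2-2\eta}$, so Condition 2 applies and (A.3) holds. For large $m$ we have $t\le a$, and hence $\mathcal G_m\subset\mathcal V_n$. If $4\eta<\kappa(\gamma-1/p)$, the risk is $o(t^2)$. Lemma 5 then contradicts Condition 2. ∎
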